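# Non-equilibrium correlations of all orders are controlled by the pair correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floreani, Redig and Sau proved that the centred $n$-point correlations of boundary driven exclusion and inclusion processes have the form $(\theta_L-\theta_R)^n\psi$, with no estimate on $\psi$. We prove $|\psi|\le C_n\varepsilon^{n/2}$, where $\varepsilon$ is the largest increment of the normalised stationary profile along an edge. The constant does not depend on the graph or the disorder, any number of reservoirs is allowed, and the exponent is optimal for even $n$. For exclusion we also sum all orders, which determines the relative entropy with respect to local equilibrium, up to constants, on every graph. On a $d$-dimensional lattice of side $N$ this entropy has order $1$ for $d\le3$, $\log N$ for $d=4$, and $N^{d-4}$ for $d\ge5$. For $d\le3$ we compute its limit.

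## 1. Setting and results

### 1.1 The model

Let $V$ be a finite set with conductances $\omega_{xy}=\omega_{yx}\ge0$, where $\omega_{xx}=0$. Pairs with $\omega_{xy}>0$ are called edges. Each site has parameters $\alpha_x\in\mathbb N$ and $r_x\ge0$. If $r_x>0$, then $x$ is attached to a reservoir $x^*$ with parameter $\theta_{x^*}\ge0$. Every site is assumed to be connected to some reservoir.

Take $\sigma=-1$ for exclusion (SEP, with $\theta_{x^*}\le1$) and $\sigma=1$ for inclusion (SIP). In the configuration $\eta$, a particle

- jumps from $x$ to $y$ at rate $\omega_{xy}\eta_x(\alpha_y+\sigma\eta_y)$;
- is removed from $x$ at rate $r_x\eta_x(1+\sigma\theta_{x^*})$;
- is created at $x$ at rate $r_x\theta_{x^*}(\alpha_x+\sigma\eta_x)$.

The stationary profile $(\theta_x)_{x\in V}$ is the solution of
$$\sum_y\omega_{xy}\alpha_y(\theta_y-\theta_x)+r_x(\theta_{x^*}-\theta_x)=0 .$$
The local equilibrium measure $\nu$ is the product of binomial (SEP) or negative binomial (SIP) laws with parameter $\alpha_x$ and mean $\alpha_x\theta_x$. Let $\mu_t$ be the law at time $t$ started from $\nu$, and let $\mu_\infty$ be the steady state.

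Let $\mathbf x=(x_1,\dots,x_n)$ be a tuple in which $x$ occurs $\xi_x$ times, with $\xi_x\le\alpha_x$ for SEP. Put
$$\Phi_t(\mathbf x)=E_{\mu_t}\prod_x\prod_{j=0}^{\xi_x-1}\frac{\eta_x-j}{\alpha_x+\sigma j},\qquad v_t(\mathbf x)=\sum_{I\subset[n]}\Phi_t(\mathbf x_I)\prod_{i\notin I}(-\theta_{x_i}).$$
Thus $v_t$ is the expectation of the orthogonal polynomial of [FRS]. For distinct sites it equals $E_{\mu_t}\prod_i(\eta_{x_i}/\alpha_{x_i}-\theta_{x_i})$. Write $\|v_t\|_{(n)}$ for the maximum of $|v_t|$ over $n$-tuples.

We assume the reservoir parameters are not all equal, and set
$$\delta=\max\theta_{x^*}-\min\theta_{x^*},\qquad h=\frac{\theta-\min\theta_{x^*}}{\delta}\in[0,1],\qquad \varepsilon=\max_{\omega_{xy}>0}|h_x-h_y| .$$

### 1.2 Previous results

**Correlations.** For two reservoir values, Floreani, Redig and Sau [FRS, Theorems 5.1 and 5.6] proved that $v_t=(\theta_L-\theta_R)^n\psi_t$. Here $\psi_t$ is an alternating sum of dual expectations that does not depend on $\theta_L,\theta_R$.

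Astoquillca, Floreani and González Casanova [AFG] wrote the SEP steady state on any graph as a mixture of product measures. They computed $\psi_\infty$ on the homogeneous chain, where the $k$-th cumulant has order $N^{1-k}$ [DLS]. Other estimates of higher correlations, such as [FPSV, DPTV], use the geometry of the lattice. I know of no previous sharp bound of all orders that is uniform over graphs.

**Entropy.** Derrida, Lebowitz and Speer [DLS] argued by a formal expansion that, on the homogeneous chain, the relative entropy $H(\mu_\infty|\nu)$ has the same limit as for Gaussian measures with the same covariances. Bodineau and Dagallier [BD, §2.6.4] recover this one-dimensional formula from a relative entropy estimate.

On $d$-dimensional lattices, the method of Jara and Menezes [JM] applies to much more general dynamics. It gives entropy bounds relative to product measures of order $1$, $\log N$ and $N^{d-2}$ for $d=1$, $d=2$ and $d\ge3$. I know of no better previous bound for the steady state.

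### 1.3 New results

**Theorem 1.** The following hold on every network, for all $t\in[0,\infty]$ and $n\ge2$.

(a) For SEP,
$$v_t(x_1,\dots,x_n)^2\le\prod_{i=1}^n\sum_{j\ne i}|v_t(x_i,x_j)|.\tag{1}$$
Moreover $\|v_t\|_{(2)}\le\delta^2\varepsilon/2$, and for $h_x\le h_y$,
$$(1-\varepsilon)\,|v_t(x,y)|\le\delta^2\varepsilon\,h_x(1-h_y).\tag{2}$$
In particular $\|v_t\|_{(n)}\le\delta^n\big((n-1)\varepsilon/2\big)^{n/2}$.

(b) For SIP,
$$\|v_t\|_{(n)}\le(7n)^n\|v_t\|_{(2)}^{n/2},\qquad \|v_t\|_{(2)}\le7\delta^2\varepsilon .$$
In particular $\|v_t\|_{(n)}\le\delta^n(19n)^n\varepsilon^{n/2}$. For even $n$, also $\|v_t\|_{(n)}\ge(\|v_t\|_{(2)}/2)^{n/2}$.

In the notation of [FRS], this gives $|\psi_t|\le C_n\varepsilon^{n/2}$.

To see sharpness, take the chain $\{1,\dots,N-1\}$ with $\alpha\equiv1$, unit conductances and unit-rate reservoirs at the ends. There $\varepsilon=1/N$, and the classical formula is $v_\infty(x,y)=\sigma\delta^2h_x(1-h_y)/(N+\sigma)$ for $h_x<h_y$. So (2) is an equality. The order $\varepsilon^{n/2}$ is attained for every even $n$, by [DLS, (1.1)] for SEP and by the lower bound in (b) for SIP.

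The remaining results concern SEP only, with all reservoir parameters in $[a,1-a]$ for some $a>0$. Put
$$f_t=\frac{d\mu_t}{d\nu},\qquad \chi_x=\theta_x(1-\theta_x),\qquad \Sigma_t=\sum_{x,y}\alpha_x(\alpha_y-1_{x=y})\,v_t(x,y)^2 .$$

**Theorem 2.** There is $C=C(a)$ such that, on every network and for all $t\in[0,\infty]$,
$$C^{-1}\Sigma_t\le H(\mu_t|\nu)\le\log E_\nu f_t^2\le C\,\Sigma_t .$$

For $\alpha\equiv1$ we have $E_\nu f_t^2=\sum_{A\subset V}v_t(A)^2/\prod_{x\in A}\chi_x$. So Theorem 2 bounds the correlations of all orders at once.

Next consider networks with $\alpha\equiv1$, indexed by $N\to\infty$. Let $p_t(x,y)$ be the kernel of the walk with jump rates $\omega_{xy}$, killed at rate $r_x$. Assume, for fixed $d>0$ and $C_0$:

**(G$_d$)** Degrees and conductances are at most $C_0$, and
$$|V|\le C_0N^d,\qquad \varepsilon\le C_0/N,\qquad p_t(x,y)\le C_0(1+t)^{-d/2}e^{-t/(C_0N^2)} .$$

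For example, the Nash and Poincaré inequalities give (G$_1$) for any chain whose conductances and two end rates are bounded above and below.

**Theorem 3.** Assume (G$_d$) with $d<4$. Let $R$ be the correlation matrix of $(\eta_x)$ under $\mu_\infty$. Let $f^G$ be the density of $\mathcal N(0,R)$ with respect to $\mathcal N(0,I)$. For every continuous $\phi:[0,\infty)\to\mathbb R$ with $\phi(u)=o(u^2)$ at infinity,
$$E_\nu\phi(f_\infty)-E_{\mathcal N(0,I)}\phi(f^G)\to0 .$$
In particular $H(\mu_\infty|\nu)=-\frac12\log\det R+o(1)$.

**Corollary 4.** Let $V=\{1,\dots,N-1\}\times(\mathbb Z/N\mathbb Z)^{d-1}$, with $\alpha\equiv1$ and unit nearest-neighbour conductances. Attach unit-rate reservoirs with fixed parameters $\theta_L\ne\theta_R$ in $(0,1)$ to the two faces. Then
$$H(\mu_\infty|\nu)\asymp\log N\quad(d=4),\qquad H(\mu_\infty|\nu)\asymp N^{d-4}\quad(d\ge5).$$
For $d\le3$,
$$H(\mu_\infty|\nu)\to\sum_{k\ge2}\frac{\operatorname{tr}\mathcal T^k}{2k}\in(0,\infty),\qquad \mathcal T=\delta^2\chi^{-1/2}(-\Delta)^{-1}\chi^{-1/2}.$$
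Here $\Delta$ is the Dirichlet Laplacian on $(0,1)\times\mathbb T^{d-1}$, and $\chi=\theta(1-\theta)$ for the linear profile $\theta$.

The homogeneous case $d=1$ is the formula of [DLS, BD]. The disordered case and the cases $d\ge2$ are, to my knowledge, new.

## 2. Preliminaries

### Duality

The dual particles $X^1,\dots,X^n$ have the same bulk rates as $\eta$, and each particle at $x$ is absorbed in $x^*$ at rate $r_x$. By [FRS, Proposition 2.3, Remark 2.2 and Appendix A],
$$\Phi_t(\mathbf x)=\hat E_{\mathbf x}\prod_i\theta(X^i_t),\qquad \Phi_t\to\Phi_\infty\ \text{ as }t\to\infty .\tag{3}$$
We use (3) to extend $\Phi_t$ and $v_t$ to tuples containing absorbed points.

The dual process is consistent [CGR]. This means that, for every symmetric function $F$ of $k\le n$ points,
$$\hat E_{\mathbf x}\sum_{|I|=k}F(X_t^I)=\sum_{|I|=k}\hat E_{\mathbf x_I}F(X_t).\tag{4}$$

### Reduction to $\alpha\equiv1$

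We use the standard ladder construction. Replace $x$ by $\alpha_x$ copies, each with reservoir data $r_x,\theta_{x^*}$. Join every copy of $x$ to every copy of $y$ with conductance $\omega_{xy}$.

Summing the occupation numbers over copies maps the new process and its dual to the old ones. By (3), the new $v_t$ is the old one composed with the projection. The quantities $\delta,\varepsilon,\Sigma_t$ are unchanged.

For SEP, every admissible tuple lifts to distinct sites. The new $\mu_t$ and $\nu$ are invariant under permutations of the copies of a site, so the law of $f_t$ under $\nu$ is unchanged too.

**From now on $\alpha\equiv1$.**

### Graphical construction of SEP

The process swaps $\eta_x$ and $\eta_y$ at rate $\omega_{xy}$, and resamples $\eta_x$ from $\mathrm{Ber}(\theta_{x^*})$ at rate $r_x$. Given the clocks, the variables $\eta_x(t)$ are independent Bernoulli variables with means $\theta(O_x)$. Here $O_x$ is the site or reservoir reached by tracing $x$ backwards. Hence
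$$v_t(A)=E\prod_{x\in A}(\theta(O_x)-\theta_x).$$
This has two consequences, both of which pass to $t=\infty$.

**(E1)** If all reservoir parameters lie in $[a,1-a]$, so does every conditional probability $\mu_t(\eta_x=1\mid\eta_S)$ with $x\notin S$.

**(E2)** Replacing the reservoir parameters by $b+\lambda\theta_{x^*}$ multiplies $v_t(A)$ by $\lambda^{|A|}$. This is the factorisation of [FRS].

### Strongly Rayleigh measures

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. A law on $\{0,1\}^V$ is *strongly Rayleigh* (SR) if $g(u)=E\prod_xu_x^{\eta_x}$ is stable. We use the following results of Borcea, Brändén and Liggett [BBL].

- The SR class contains all product laws. It is closed under marginals, conditioning on coordinates, and limits.
- It is closed under swapping two coordinates with a fixed probability (Theorem 4.20).
- The homogenisation of a stable polynomial with nonnegative coefficients is stable (Theorem 4.5).

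Running one reservoir for a finite time sends the value $i\in\{0,1\}$ to $1$ with some probability $q_i$, where $q_0<q_1$. In the corresponding variable, $g$ becomes
$$(1-q_0+q_0u)\,g\Big(\frac{1-q_1+q_1u}{1-q_0+q_0u}\Big).$$
This Möbius map has determinant $q_1-q_0>0$, so stability is preserved. The Trotter formula now gives the known fact that **SEP started from any product law is SR at all times**, including $t=\infty$.

**Lemma 5.** Let $\mu$ be SR with means $p_x$. Put $v(A)=E\prod_{x\in A}(\eta_x-p_x)$, $c_{xy}=-v(\{x,y\})$ for $x\ne y$, and $c_{xx}=0$. Then $c_{xy}\ge0$, and:

1. $v(A)^2\le\prod_{x\in A}\sum_{y\in A}c_{xy}$.
2. $v(\{x,y,z\})^2\le8c_{xy}c_{xz}c_{yz}$ for distinct $x,y,z$.
3. With $s_x=2\eta_x-1$, we have $E\prod_x(1+z_xs_x)\ne0$ whenever all $|z_x|<1$.
4. $\sum_yc_{xy}\le p_x(1-p_x)$. In particular $\|c\|_{\rm op}\le1/4$.

Parts 3 and 4 are known. Real-rootedness was used for limit theorems for SEP by Liggett [Li].

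*Proof.* The polynomial $P(z)=E\prod_{x\in A}(1+z_x(\eta_x-p_x))$ is obtained from the generating polynomial of $\eta_A$ by substituting
$$u_x=\frac{1+(1-p_x)z_x}{1-p_xz_x}$$
and clearing denominators. These maps have determinant $1$, so $P$ is stable.

Let $n=|A|$ and take weights $w_x>0$. The real polynomial $s\mapsto P(sw)$ has only real zeros, so it equals $\prod_{i=1}^n(1+\lambda_is)$ with real $\lambda_i$. Comparing coefficients,
$$\sum_i\lambda_i=0,\qquad \sum_i\lambda_i^2=\sum_{x,y\in A}w_xw_yc_{xy},\qquad \prod_i\lambda_i=v(A)\prod_xw_x .$$
The case $n=2$ shows that $c_{xy}\ge0$. The inequality of arithmetic and geometric means gives
$$v(A)^2\prod_xw_x^2\le\Big(\frac1n\sum_{x,y\in A}w_xw_yc_{xy}\Big)^n .$$
For part 1, take $w_x^{-2}=\tau+\sum_{y\in A}c_{xy}$ with $\tau>0$. Since $2w_xw_y\le w_x^2+w_y^2$, the right side is at most $1$. For part 2, choose $w$ so that $w_xw_y(c_{xy}+\tau)=1$ for each of the three pairs. The right side is then at most $8$. In both cases let $\tau\downarrow0$.

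Evaluating the homogenisation of $g$ at $(iu,i)$ shows that $g(u)\ne0$ when all $\operatorname{Re}u_x>0$. Substituting $u_x=(1+z_x)/(1-z_x)$ gives part 3.

By part 3, the function
$$Q(z)=\frac{E[s_x\prod_{y\ne x}(1+zs_y)]}{E\prod_{y\ne x}(1+zs_y)}$$
is analytic and bounded by $1$ in the unit disc. The Schwarz–Pick inequality $|Q'(0)|\le1-Q(0)^2$ is part 4. ∎

## 3. Proof of Theorem 1

By (3) we may take $t<\infty$. Inequality (1) is Lemma 5(1).

Let $L_0$ be the generator of two independent absorbed walks. On symmetric functions, the generator of two dual particles $(X,Y)$ is
$$LF(x,y)=L_0F(x,y)+\sigma\omega_{xy}\,[F(x,x)+F(y,y)-2F(x,y)],$$
where $\omega_{xy}=0$ if either point is absorbed. Put $g(x,y)=\omega_{xy}(h_x-h_y)^2$. Since $h$ is harmonic, $L(h_xh_y)=\sigma g$, and likewise $L(\theta_x\theta_y)=\sigma\delta^2g$. Hence
$$v_t(x,y)=\sigma\delta^2I_t,\qquad I_t=\hat E_{x,y}\int_0^tg(X_s,Y_s)\,ds .\tag{5}$$

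### Two points, SEP

Take $F=\min(h_x,h_y)$. Concavity gives $L_0F\le0$, so $LF\le-\omega_{xy}|h_x-h_y|$. Therefore
$$I_t\le\varepsilon\,\big[F(x,y)-\hat EF(X_t,Y_t)\big].$$
The bracket is at most $1/2$, because $2F=h_x+h_y-|h_x-h_y|$ and $h(X)+h(Y)$ is a martingale. This gives $\|v_t\|_{(2)}\le\delta^2\varepsilon/2$.

Also $\hat EF(X_t,Y_t)\ge\hat E[h(X_t)h(Y_t)]=h_xh_y-I_t$. This gives (2) and completes part (a).

### Two points, SIP

Put $\gamma(x)=\sum_{z\in V}g(x,z)$ and
$$B(x,y)=\big(\gamma(x)+\gamma(y)-2g(x,y)\big)\,1\{x,y\in V,\ |h_x-h_y|\le2\varepsilon\}.$$

Let $\varphi(u)=u^2$ for $|u|\le3\varepsilon$, and $\varphi(u)=6\varepsilon|u|-9\varepsilon^2$ otherwise. This function is convex and $C^1$. Set $F_1=\varphi(h_x-h_y)\in[0,6\varepsilon]$.

In $L_0F_1$ the first-order Taylor terms cancel by harmonicity, and all remainders are nonnegative. If $|h_x-h_y|\le2\varepsilon$, every bulk jump stays in the quadratic region of $\varphi$. The interaction term equals $-2g$. Hence $LF_1\ge B$.

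Let $q(x,y)$ be the total jump rate out of $(x,y)$. Set $F_2=g/q$ where $g>0$, and $F_2=0$ elsewhere. Then $0\le F_2\le\varepsilon^2$.

Consider a jump $(x,y)\to(z,y)$ with $F_2(z,y)>0$. Both $xz$ and $zy$ are edges, so $|h_x-h_y|\le2\varepsilon$ and $z\ne x,y$. The rate of this jump is $\omega_{xz}\le q(z,y)$. The rate times $F_2(z,y)$ is therefore at most $g(z,y)$. Summing over $z\ne x$, and treating the other particle in the same way, gives $LF_2\le-g+B$.

Thus $L(F_1-F_2)\ge g$. Dynkin's formula yields $I_t\le6\varepsilon+\varepsilon^2\le7\varepsilon$.

### Higher orders, SIP

For a vector $s$, let
$$T_{n,t}(s)=\sum_{\mathbf x}s(x_1)\cdots s(x_n)\,v_t(\mathbf x).$$
Run the dual process with $m$ particles and put $M_u=m^{-1}\sum_i\theta(X_u^i)$. By (4), $M$ is a martingale. Its jumps are at most $\delta/m$.

Let $s$ be the initial empirical measure. In the expansion of $M_u^k$, terms with a repeated index contribute $O(1/m)$. So (3) and (4) give
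$$\hat EM_u^k=\sum_{\mathbf x}s(x_1)\cdots s(x_k)\Phi_u(\mathbf x)+O(1/m).$$
By the binomial formula,
$$\hat E(M_u-M_0)^n=T_{n,u}(s)+O(1/m),\tag{6}$$
uniformly in $u$ and in the initial configuration.

Let $b^2=\|v_t\|_{(2)}$. By (5), $0\le v_u(x,y)\le b^2$ for $u\le t$, including at absorbed points. So there are $b_m\downarrow b$ such that $\hat E(M_u-M_0)^2\le b_m^2$ for every initial configuration and all $u\le t$.

We now use the John–Nirenberg stopping argument. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|M-M_{\tau_k}|>2b_m$. Doob's inequality and the strong Markov property give $\hat P(\tau_k\le t)\le4^{-k}$. Hence
$$\hat E|M_t-M_0|^n\le(2b_m+\delta/m)^n\sum_{k\ge0}(k+1)^n4^{-k}\le(2b_m+\delta/m)^n\,n!\,(4/3)^{n+1}.$$
Letting $m\to\infty$ in (6), we obtain $|T_{n,t}(s)|\le\frac43n!\,(8b/3)^n$ for every probability vector $s$ on $V$.

Let $e_x$ be the unit vector at $x$. The polarisation identity
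$$n!\,v_t(\mathbf x)=\sum_{I\subset[n]}(-1)^{n-|I|}\,T_{n,t}\Big(\sum_{i\in I}e_{x_i}\Big)$$
then gives $|v_t(\mathbf x)|\le\frac43(16nb/3)^n\le(7nb)^n$.

For even $n$, Jensen's inequality and (6) give $\|v_t\|_{(n)}\ge T_{n,t}(s)\ge T_{2,t}(s)^{n/2}$. Choose $s=(e_x+e_y)/2$ with $v_t(x,y)=b^2$. Then $T_{2,t}(s)\ge b^2/2$, which proves the lower bound. ∎

## 4. Summing all orders for a strongly Rayleigh measure

**Proposition 6.** Let $\mu$ be SR, with all one-site conditional probabilities in $[a,1-a]$. Use the notation of Lemma 5 and put $\chi_x=p_x(1-p_x)$. For $0\le\rho\le\rho_0<1$,
$$F(\rho):=\sum_{A\subset V}\rho^{|A|}\frac{v(A)^2}{\prod_{x\in A}\chi_x}\le\exp\Big(C(a,\rho_0)\sum_{x,y}c_{xy}^2\Big).$$

Constants in this section depend only on $a$ and $\rho_0$. Let $\nu$ be the product of the marginals of $\mu$, and write $p_x(i)=\nu(\eta_x=i)$.

A *pinning* is a pair $w=(S,\eta_S)$ with $S\subset V$. Parseval's identity for the marginal on $S$ reads
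$$\sum_{\eta_S}\frac{\mu(\eta_S)^2}{\nu(\eta_S)}=\sum_{A\subset S}\frac{v(A)^2}{\prod_{x\in A}\chi_x}.$$
Therefore
$$\pi_\rho(w)=F(\rho)^{-1}\rho^{|S|}(1-\rho)^{|V\setminus S|}\,\frac{\mu(\eta_S)^2}{\nu(\eta_S)}$$
is a probability measure on pinnings. For $z\notin S$, let $\nabla_{z,i}g(w)$ be the change in a function $g$ when we additionally pin $\eta_z=i$.

We shall twice use the following elementary identity. If $S$ contains each site independently with probability $\rho$, then
$$(1-\rho)\frac d{d\rho}EG(S)=E\sum_{z\notin S}[G(S\cup\{z\})-G(S)].\tag{7}$$

### 4.1 A Poincaré inequality

**Lemma 7.** For $\rho\le\rho_0$ and every $g$,
$$\operatorname{Var}_{\pi_\rho}(g)\le C\,\pi_\rho\Big(\sum_{z\notin S}\sum_i(\nabla_{z,i}g)^2\Big).$$

Step 3 of the proof follows the passage from zero-freeness to spectral independence in [AASV, CLV]. Step 4 is the variance conservation argument of [CE].

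*Proof.* **Step 1: two replicas.** Put
$$J_x(i,j)=1-\rho+\rho\,1_{i=j}/p_x(i)\in[1-\rho_0,1/a].$$
Let $\zeta=(\eta,\eta')$ have law $\Pi\propto\mu(\eta)\mu(\eta')\prod_xJ_x(\zeta_x)$. Given $\zeta$, leave each $x$ out of $S$ independently with probability
$$(1-\rho)/J_x(\zeta_x)\ge\gamma:=a(1-\rho_0).$$
Summing over the coordinates outside $S$ shows that $W=(S,\eta_S)$ has law $\pi_\rho$.

**Step 2: zero-freeness.** For $J:\{0,1\}^2\to\mathbb C$, let
$$\tilde J(z,z')=a_0+a_1z+(b_0+b_1z)z'$$
be the polynomial with $\tilde J(2i-1,2j-1)=J(i,j)$. Call $J$ *good* if $\tilde J$ has no zero in the closed unit bidisc.

Every strictly positive $J$ is good. Indeed, positivity means $a_0\pm a_1>|b_0\pm b_1|$, which also gives $a_0>|a_1|$. On $|z|=1$, the quantity $|a_0+a_1z|^2-|b_0+b_1z|^2$ is affine in $\operatorname{Re}z$ and positive at $\pm1$, so it is positive. The maximum principle gives $|b_0+b_1z|<|a_0+a_1z|$ on the closed disc.

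Goodness is an open condition. By compactness there is $r=r(a,\rho_0)>0$ such that $J_x(1+\varphi)$ is good for every complex function $\varphi$ with $|\varphi|\le r$.

We use the Schur product theorem, a consequence of Asano contraction [Hi]. It says that if two multi-affine polynomials $\sum a_Az^A$ and $\sum b_Az^A$ have no zeros in the open unit polydisc, then neither does $\sum a_Ab_Az^A$.

Let $\mu_1,\mu_2$ be SR and let the $J'_x$ be good. Apply the theorem to
$$E_{\mu_1\otimes\mu_2}\prod_x(1+z_xs_x)(1+z'_xs'_x)\qquad\text{and}\qquad\prod_x\tilde J'_x(z_x,z'_x).$$
The first polynomial is zero-free by Lemma 5(3). The second is zero-free in a polydisc of radius greater than $1$. After rescaling, we may therefore evaluate their Schur product at $(1,\dots,1)$. This gives
$$E_{\mu_1\otimes\mu_2}\prod_xJ'_x(\zeta_x)\ne0 .\tag{8}$$

**Step 3: covariance bound.** In this step we work under $\Pi$ conditioned on an arbitrary $\zeta_T$, and $x,y$ range over $V\setminus T$. Conditioning preserves the SR property, so (8) applies.

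Let $\varphi_y=\varphi_y(\zeta_y)$ be real functions bounded by $1$. By (8),
$$E\Big[(1+z_0\varphi_x)\prod_{y\ne x}(1+z\varphi_y)\Big]\ne0\qquad\text{for }|z_0|,|z|\le r .$$
So the ratio $E[\varphi_x\prod_{y\ne x}(1+z\varphi_y)]/E\prod_{y\ne x}(1+z\varphi_y)$ is analytic and bounded by $1/r$ on $|z|\le r$. Cauchy's estimate for its derivative at $0$ gives
$$\Big|\sum_{y\ne x}\operatorname{Cov}(\varphi_x,\varphi_y)\Big|\le r^{-2}.$$

The signs of the $\varphi_y$ are arbitrary. Hence the covariance matrix of the indicators $1_{\zeta_x=k}$ has absolute row sums at most $4(1+r^{-2})$. Each event $\{\zeta_x=k\}$ has probability at least $a^2\gamma$. Put $K=4(1+r^{-2})/(a^2\gamma)$. For arbitrary centred one-site functions $\varphi_x$ we get
$$\operatorname{Var}\sum_x\varphi_x\le4(1+r^{-2})\sum_{x,k}\varphi_x(k)^2\le K\sum_x\operatorname{Var}\varphi_x .$$

For a function $\Psi(\zeta)$, take $\varphi_x=E[\Psi|\zeta_x]-E\Psi$. Then $\sum_x\operatorname{Var}\varphi_x=\operatorname{Cov}(\Psi,\sum_x\varphi_x)$, and Cauchy–Schwarz gives
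$$\sum_x\operatorname{Var}E[\Psi|\zeta_x]\le K\operatorname{Var}\Psi .\tag{9}$$

**Step 4: conclusion.** Let $T$ be an independent random set of density $s$, and put $\mathcal V(s)=E\operatorname{Var}(\Psi|T,\zeta_T)$. By (7) and (9), $(1-s)\mathcal V'\ge-K\mathcal V$. Hence $\mathcal V(1-\gamma)\ge\gamma^K\operatorname{Var}\Psi$.

Given $\zeta$, the probability that $x\in S$ depends only on $\zeta_x$ and is at most $1-\gamma$. So $W$ can be generated from $(T,\zeta_T)$ at $s=1-\gamma$ by further thinning. It follows that
$$\operatorname{Var}E[\Psi|W]\le(1-\gamma^K)\operatorname{Var}\Psi .$$
On centred functions, the adjoint operator $g\mapsto E[g(W)|\zeta]$ has the same norm. Therefore
$$\operatorname{Var}g(W)\le\gamma^{-K}E\operatorname{Var}(g(W)|\zeta).$$
Given $\zeta$, the indicators $1_{z\in S}$ are independent. By the Efron–Stein inequality, the last expectation is at most $E\sum_{z\notin S}(\nabla_{z,\eta_z}g(W))^2$. ∎

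### 4.2 Proof of Proposition 6

Fix a pinning $w=(S,\eta_S)$, and let all indices range over $V\setminus S$. For the SR measure $\mu(\cdot|\eta_S)$, let $q_z(i)$ be the marginals and let $c_{xy}$ be as in Lemma 5. Let $\kappa_{xyz}$ be its centred three-point function at distinct sites, and zero otherwise. Put
$$m_z=q_z(1)-p_z,\qquad b_z=\sum_xc_{xz}^2\le1,$$
$$M(w)=\sum_z\frac{m_z^2}{\chi_z},\qquad U(w)=M(w)+\sum_zb_z .$$

We have $\sum_iq_z(i)^2/p_z(i)=1+m_z^2/\chi_z$. So (7) gives, for every $g$,
$$(1-\rho)\big(F\,\pi_\rho(g)\big)'=F\,\pi_\rho(Mg+\mathcal Dg),\qquad \mathcal Dg:=\sum_{z,i}\frac{q_z(i)^2}{p_z(i)}\nabla_{z,i}g .$$
Taking $g=1$ and $g=U$ yields
$$(1-\rho)(\log F)'=\pi_\rho(M),\qquad (1-\rho)\,\pi_\rho(U)'=\operatorname{Cov}_{\pi_\rho}(U,M)+\pi_\rho(\mathcal DU).\tag{10}$$
We will show that the last expression is at most $C\pi_\rho(U)$.

Pinning $\eta_z=i$ multiplies the conditional law by $1+u(\eta_z-q_z(1))$. Here $u=u_{z,i}$, with $u_{z,1}=1/q_z(1)$ and $u_{z,0}=-1/q_z(0)$, so $|u|\le1/a$. For distinct $x,y,z$, the resulting changes are
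$$m_x\mapsto m_x-u\,c_{xz},\qquad c_{xy}\mapsto c_{xy}-u\,\kappa_{xyz}+u^2c_{xz}c_{yz}.$$
Parts 2 and 4 of Lemma 5 give
$$\sum_{x,y}c_{xz}c_{xy}c_{yz}\le b_z,\qquad \sum_{x,y}\kappa_{xyz}^2\le8b_z,\qquad \sum_{x,y}c_{xz}^2c_{yz}^2\le b_z .$$
Expand the squares in $M$ and $U$, and remove the terms indexed by $z$. For $g\in\{M,U\}$ this gives
$$\nabla_{z,i}g=u_{z,i}\,\ell^g_z+O(m_z^2+b_z),\tag{11}$$
where
$$\ell_z^M=-2\sum_xc_{xz}m_x/\chi_x,\qquad \ell^U_z=\ell^M_z-2\sum_{x,y}c_{xy}\kappa_{xyz}.$$

Since $\|c\|_{\rm op}\le1/4$, we have $\sum_z(\ell_z^M)^2\le CM$. By Lemma 5(2), Cauchy–Schwarz and Lemma 5(4),
$$\Big(\sum_{x,y}c_{xy}\kappa_{xyz}\Big)^2\le8\Big(\sum_{x,y}c_{xy}^2c_{xz}\Big)\Big(\sum_{x,y}c_{xy}c_{yz}\Big)\le\sum_xb_xc_{xz}.$$
Summing over $z$ shows that $\sum_z(\ell_z^g)^2\le CU$ for both choices of $g$.

Since $m_z^2+b_z\le2$, (11) now gives $\sum_{z,i}(\nabla_{z,i}g)^2\le CU$. By Lemma 7, the variances of $M$ and $U$ are at most $C\pi_\rho(U)$. Hence so is their covariance.

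Next, $\sum_iu_{z,i}\,q_z(i)^2/p_z(i)=m_z/\chi_z$. By (11) and Cauchy–Schwarz,
$$\mathcal DU\le\sum_z\ell_z^Um_z/\chi_z+CU\le C'U .$$

So (10) gives $\pi_\rho(U)'\le C\pi_\rho(U)$ on $[0,\rho_0]$, and Gronwall's lemma gives $\pi_\rho(M)\le\pi_\rho(U)\le C\pi_0(U)$. The measure $\pi_0$ is concentrated on the empty pinning. There $U=\sum_{x,y}c_{xy}^2$, with the unconditioned covariances. Integrating the first identity in (10) from $F(0)=1$ completes the proof. ∎

## 5. Proof of Theorem 2

Let $c$ be the matrix of Lemma 5 for $\mu_t$, so that $\Sigma_t=\sum_{x,y}c_{xy}^2$. Put $Y_x=(\eta_x-\theta_x)/\sqrt{\chi_x}$. The orthonormal expansion of $f_t$ in $L^2(\nu)$ is
$$f_t=\sum_A\hat f_t(A)\prod_{x\in A}Y_x,\qquad \hat f_t(A)=v_t(A)\prod_{x\in A}\chi_x^{-1/2}.$$

**Upper bound.** Let $\lambda=1+a$. Consider the same network with the dilated parameters $\theta'=\frac12+\lambda(\theta-\frac12)\in[a/2,1-a/2]$. Then $\chi'_x\le\chi_x$, and $v'_t(A)=\lambda^{|A|}v_t(A)$ by (E2).

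By (E1), Proposition 6 applies to $\mu'_t$. With $\rho=1/\lambda$ it gives
$$\sum_A\lambda^{|A|}\hat f_t(A)^2\le e^{C(a)\Sigma_t}.\tag{12}$$
In particular $\log E_\nu f_t^2\le C\Sigma_t$. Jensen's inequality gives $H(\mu_t|\nu)\le\log E_\nu f_t^2$.

**Lower bound.** Let $Q=-\sum_{x,y}c_{xy}(\eta_x-\theta_x)(\eta_y-\theta_y)$, so that $E_{\mu_t}Q=\Sigma_t$. We use the exponential form of the Hanson–Wright inequality [RV], for a zero-diagonal quadratic form in independent centred variables bounded by $1$. It gives an absolute constant $C_1$ such that
$$\log E_\nu e^{sQ}\le C_1s^2\sum_{x,y}c_{xy}^2\qquad\text{whenever }|s|\,\|c\|_{\rm op}\le1/C_1 .$$
By Lemma 5(4) we may take $s=1/(2C_1)$. The entropy inequality gives
$$H(\mu_t|\nu)\ge sE_{\mu_t}Q-\log E_\nu e^{sQ}\ge\Sigma_t/(4C_1).\qquad∎$$

We record one more consequence of the dilation. Let $\Gamma_{xy}=-c_{xy}/\sqrt{\chi_x\chi_y}$. Lemma 5(4), applied to $\mu'_t$, gives $\lambda^2\sum_yc_{xy}\le\chi_x$. The Schur test with the vector $(\sqrt{\chi_x})$ then yields
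$$\|\Gamma\|_{\rm op}\le\lambda^{-2}.\tag{13}$$

## 6. Proof of Theorem 3

Now $t=\infty$ and $R=I+\Gamma$. Constants may depend on $a,d,C_0$ and on the order $n$, but not on $N$.

### 6.1 The cumulant equations

We work in the algebra $\mathbb R[z_x:x\in V]/(z_x^2:x\in V)$, and write $\|\cdot\|$ for the $\ell^2$ norm of the coefficients. By Cauchy–Schwarz, $\|PQ\|\le2^{n/2}\|P\|\|Q\|$ when $\deg P+\deg Q\le n$.

Let $G=E_{\mu_\infty}\prod_x(1+z_x\eta_x)$. Write $K=\log G=\sum_{n\ge1}K_n$, with $K_n$ homogeneous of degree $n$. Then $K_1=\sum_x\theta_xz_x$, $K_2=-\frac12\sum_{x,y}c_{xy}z_xz_y$, and
$$\sum_Av_\infty(A)z^A=\exp(K_2+K_3+\cdots).\tag{14}$$

For an edge $e=xy$, let $\tau_e$ swap $z_x$ and $z_y$. Stationarity says that
$$\sum_e\omega_e(\tau_eG-G)+\sum_xr_x\big[(1+\theta_{x^*}z_x)\,G|_{z_x=0}-G\big]=0 .$$
Put $\nabla_eK=(\partial_xK-\partial_yK)|_{z_x=z_y=0}$. Then $\tau_eK-K=(z_y-z_x)\nabla_eK$. Since $(z_y-z_x)^2=-2z_xz_y$ and $(z_y-z_x)^3=0$,
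$$\tau_eG/G-1=\tau_eK-K-z_xz_y(\nabla_eK)^2 .$$
Similarly, the reservoir bracket divided by $G$ equals $\theta_{x^*}z_x+K|_{z_x=0}-K$. Taking the part of degree $n\ge2$ gives
$$\mathcal LK_n=S_n,\qquad S_n:=\sum_{e=xy}\omega_ez_xz_y\sum_{i+j=n}\nabla_eK_i\,\nabla_eK_j .\tag{15}$$
Here $\mathcal L$ acts on coefficients by
$$\mathcal LP(A)=\sum_e\omega_e[P(\tau_eA)-P(A)]-\sum_{x\in A}r_xP(A).$$

### 6.2 The higher cumulants vanish in $\ell^2$

On $n$-element sets, $e^{t\mathcal L}$ is symmetric and substochastic. Its entries are $e^{t\mathcal L}(A,B)=P(A_t=B)$, where $A_t$ is SEP started from $A$ with empty reservoirs.

The law of $A_t$ is SR, so it is negatively correlated. Its one-site means are $u_x=\sum_{y\in A}p_t(y,x)$. By (G$_d$),
$$P(A_t\text{ contains an edge})\le\sum_{e=xy}u_xu_y\le Ck_N(t),\qquad k_N(t):=(1+t)^{-d/2}e^{-t/(C_0N^2)}.\tag{16}$$
The coefficients of $S_n$ are supported on sets that contain an edge. Cauchy–Schwarz and (16) therefore give $\|e^{t\mathcal L}S_n\|^2\le Ck_N(t)\|S_n\|^2$.

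Define
$$g_N=\int_0^\infty k_N\,dt\asymp\begin{cases}N^{2-d}&d<2\\ \log N&d=2\\ 1&d>2,\end{cases}\qquad l_N=\int_0^\infty t\,k_N\,dt\asymp\begin{cases}N^{4-d}&d<4\\ \log N&d=4\\ 1&d>4.\end{cases}$$
By (15) and the spectral theorem,
$$\|K_n\|^2=4\int_0^\infty t\,\|e^{t\mathcal L}S_n\|^2dt\le C\,l_N\|S_n\|^2,\tag{17}$$
$$\mathcal E_n:=\sum_e\omega_e\|\nabla_eK_n\|^2\le-\langle K_n,\mathcal LK_n\rangle=2\int_0^\infty\|e^{t\mathcal L}S_n\|^2dt\le C\,g_N\|S_n\|^2 .$$

Since $|\nabla_eK_1|\le C/N$, we have $\|S_2\|^2\le CN^{d-4}$. From $K_2=-\int_0^\infty e^{t\mathcal L}S_2\,dt$ and (16), we also get
$$\max_{x,y}c_{xy}\le CN^{-2}g_N .\tag{18}$$
So far $d>0$ was arbitrary.

Each $n$-element set contains at most $\binom n2$ edges. So for $n\ge3$, (15) gives
$$\|S_n\|^2\le C\Big(N^{-2}\mathcal E_{n-1}+\sum_{i+j=n,\ i,j\ge2}\mathcal E_i\mathcal E_j\Big).$$
Now let $d<4$. Then $\beta_N:=N^{-2}g_N+N^{d-4}g_N^2\to0$. By induction, $\|S_n\|^2\le CN^{d-4}\beta_N$ for all $n\ge3$. Hence (17) gives
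$$\|K_2\|\le C,\qquad \|K_n\|^2\le C\beta_N\to0\quad(n\ge3).\tag{19}$$

### 6.3 Comparison of the densities

Let $W_n(y)$ be the sum of the multi-affine terms of degree at most $n$ in the power series of $\exp(\frac12\langle y,\Gamma y\rangle)$.

By (19), $\Sigma_\infty$ is bounded. So (12) controls the part of $f_\infty$ of degree greater than $n$. By (14) and (19), the remaining part differs from $W_n(Y)$ by $o(1)$ in $L^2(\nu)$. Thus
$$\limsup_N\,E_\nu\big(f_\infty-W_n(Y)\big)^2\le C_2\lambda^{-n},\tag{20}$$
with $C_2$ independent of $n$.

Let $Z\sim\mathcal N(0,I)$. The identity $E[f^G(Z)e^{u\cdot Z-|u|^2/2}]=e^{\langle u,\Gamma u\rangle/2}$ identifies the Wiener chaos expansion
$$f^G=\sum_{k\ge0}f^G_{2k},\qquad f^G_{2k}=\frac1{2^kk!}\sum_{x_1,\dots,x_{2k}}\Gamma_{x_1x_2}\cdots\Gamma_{x_{2k-1}x_{2k}}:\!Z_{x_1}\cdots Z_{x_{2k}}\!: ,$$
where the colons denote Wick products. A Gaussian integral gives $E(f^G)^2=\det(I-\Gamma^2)^{-1/2}$. By (13) we may replace $\Gamma$ by $\lambda\Gamma$, and so
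$$\sum_k\lambda^{2k}E(f^G_{2k})^2=\det(I-\lambda^2\Gamma^2)^{-1/2}\le e^{C\|\Gamma\|_{\rm HS}^2}\le C .$$

By (18) and Lemma 5(4), $\iota_N:=\max_x\sum_y\Gamma_{xy}^2\to0$. Since $\Gamma_{xx}=0$, the terms of $f^G_{2k}$ with a repeated index have total squared $L^2$ norm at most $C_k\iota_N$. The terms with distinct indices form the degree $2k$ part of $W_n(Z)$, for $n\ge 2k$. Enlarging $C_2$ if necessary, we get
$$\limsup_N\,E\big(f^G-W_n(Z)\big)^2\le C_2\lambda^{-n}.\tag{21}$$

We now use the invariance principle of Mossel, O'Donnell and Oleszkiewicz [MOO, Theorem 3.18]. Let the $Y_x$ be independent standardised Bernoulli variables with parameters in $[a,1-a]$. Let $W=\sum_Aw_Ay^A$ be multi-affine polynomials of bounded degree and bounded norm, with $\max_x\sum_{A\ni x}w_A^2\to0$. Then
$$E\phi(W(Y))-E\phi(W(Z))\to0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R).$$

For $W_n$ this maximum is at most $C_n\iota_N$, so the principle applies. Combining it with (20) and (21), and letting $n\to\infty$, proves the theorem for $\phi\in C_c^\infty$.

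A continuous $\phi=o(u^2)$ can be approximated by such functions within $\tau(1+u^2)$, for any $\tau>0$. Both densities are bounded in $L^2$, so the general case follows.

Finally take $\phi(u)=u\log u$. The Gaussian relative entropy is $\frac12(\operatorname{tr}\Gamma-\log\det R)=-\frac12\log\det R$. ∎

## 7. Proof of Corollary 4

The profile is linear and $\varepsilon=1/N$. The heat kernel is a product of one-dimensional kernels, so (G$_d$) holds. Also $S_2=\delta^2N^{-2}\sum z_xz_y$, summed over the edges in the first direction.

**The case $d\ge5$.** The operator $\mathcal L$ is bounded on two-element sets, uniformly in $N$. So (15) and (17) give $\Sigma_\infty=2\|K_2\|^2\asymp\|S_2\|^2\asymp N^{d-4}$. Theorem 2 concludes.

**The case $d\le4$.** Let $\Delta_N$ be the discrete Dirichlet Laplacian on $V$, and let $\Delta_{N,1}$ be its part in the first direction. Let $\Lambda\ge0$ be the graph Laplacian with edge weights $\omega_{xy}c_{xy}$.

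The matrix $\Delta_Nc+c\Delta_N$ has off-diagonal entries $\mathcal Lc(x,y)-2\omega_{xy}c_{xy}$ and diagonal entries $2\sum_y\omega_{xy}c_{xy}$. So (15) with $n=2$ becomes
$$\Delta_Nc+c\Delta_N=-\delta^2N^{-2}(2I+\Delta_{N,1})+2\Lambda .$$
Put $\mathsf G=\delta^2(-N^2\Delta_N)^{-1}$ and $D=\mathsf G-c$. Then
$$-(\Delta_ND+D\Delta_N)=T,\qquad T:=\delta^2N^{-2}(-\Delta_{N,1})+2\Lambda .$$
By (18), $0\le T\le CN^{-2}g_N(-\Delta_N)$ as quadratic forms. Since $D=\int_0^\infty e^{t\Delta_N}Te^{t\Delta_N}dt$, we obtain $0\le D\le CN^{-2}g_NI$. Hence
$$\|c-\mathsf G\|_{\rm HS}^2\le CN^{d-4}g_N^2 .$$
The right side is bounded for $d=4$ and tends to $0$ for $d\le3$.

The eigenvalues of $-N^2\Delta_N$ are
$$4N^2\Big[\sin^2\frac{\pi k_1}{2N}+\sum_{j\ge2}\sin^2\frac{\pi k_j}N\Big]\asymp|k|^2,\qquad 1\le k_1<N,\quad -\tfrac N2<k_j\le\tfrac N2 .$$
For $d=4$ this gives $\Sigma_\infty\asymp\sum_k|k|^{-4}\asymp\log N$, and Theorem 2 concludes.

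For $d\le3$, embed $\ell^2(V)$ isometrically into $L^2((0,1)\times\mathbb T^{d-1})$ as step functions. Each eigenvalue and each trigonometric eigenfunction converges to its continuum counterpart, and $\sum_k|k|^{-4}<\infty$. So $\mathsf G\to\delta^2(-\Delta)^{-1}$ in Hilbert–Schmidt norm. Consequently $-\Gamma\to\mathcal T$ in that norm.

By (13), the identity $\operatorname{tr}\Gamma=0$ and dominated convergence,
$$-\tfrac12\log\det(I+\Gamma)=\sum_{k\ge2}\frac{\operatorname{tr}(-\Gamma)^k}{2k}\longrightarrow\sum_{k\ge2}\frac{\operatorname{tr}\mathcal T^k}{2k}.$$
The limit is finite and positive, because $\mathcal T$ is a nonzero positive Hilbert–Schmidt operator of operator norm less than $1$. Theorem 3 concludes. ∎
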